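\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\overline{M}}
\newcommand{\JJ}{\overline{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ha}{\mathcal{A}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[$U(p)$ congruences in Hermitian modular forms]
{$U(p)$ congruences in Hermitian modular forms of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33, 11F55, 11F50}
\keywords{Hermitian modular forms, $U(p)$ congruences, theta cycles, Maass space}

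\begin{abstract}
We characterize $U(p)$ congruences of Hermitian modular forms by filtrations in every degree $n\ge2$, over every imaginary quadratic field in which $p\ge5$ is unramified, and in every level prime to $p$. No hypothesis on Fourier--Jacobi coefficients is needed, and the set of weights is the largest possible. In degree $2$ over $\QQ(i)$ we deduce that a symmetric form with integral coefficients outside the Maass space has $U(p)$ congruences only for a set of primes of density zero. We also show that the known non-existence theorem for Ramanujan-type congruences needs a second exceptional prime.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Serre and Swinnerton-Dyer, the weight filtration has been the main tool for congruences of Fourier coefficients modulo a prime $p$. Tate's theta cycles \cite[Section 7]{Jo} express the $U(p)$ congruence of an elliptic modular form as a drop in filtration. Choi, Choie and Richter \cite{CCR} gave such a criterion for Siegel modular forms of degree $2$. Raum and Richter \cite{RR} did so in any degree, for forms of weight at most $p$ with a nonzero Fourier--Jacobi coefficient of index prime to $p$. Dewar and Richter \cite{DR} treated Ramanujan-type congruences of Siegel modular forms. On the Hermitian side, Kikuta and Nagaoka \cite{KN} determined rings of forms of degree $2$ modulo $p$, and theta operators are now available in great generality \cite{dSG,EM}.

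The closest earlier work is that of Meher and Singh \cite{MS}. Write $\DD$ for the operator which multiplies the $T$-th Fourier coefficient by $\det T$, write $F\mid U(p)$ for the part of $F$ with $p\mid\det T$, and write $\mho$ for the filtration. Their Theorem 8.2 is the case $n=2$ of the formula
\begin{equation}\label{intro}
\mho(\DD^{p+n-k}F)=\begin{cases}2p+2n-k&\text{if }F\mid U(p)\not\equiv0\pmod p,\\ p+2n+1-k&\text{if }F\mid U(p)\equiv0\pmod p.\end{cases}
\end{equation}
It concerns symmetric forms of level one over $\QQ(i)$ and weight $k<p$ which satisfy a non-vanishing hypothesis.

In this paper we allow any degree $n\ge2$, any imaginary quadratic field in which $p$ is unramified, and any level prime to $p$. We use the geometric filtration, which agrees with that of \cite{MS} in their setting. Apart from the constant term, which no such criterion can see, we characterize $U(p)$ congruences in all weights with
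\[
ap+n\le k\le(a+1)(p-1)\quad\text{for some integer }a\ge0,
\]
and we show that in no other positive weight do the forms $\DD^jF$, $j\ge1$, detect them (Theorem \ref{main} and Proposition \ref{sharp}). In particular \eqref{intro} holds for $n+4\le k<p$. For $k=n+2$ and $k=n+3$ we do not obtain its second line, and the criterion uses the next iterate.

The main difficulty comes from Fourier--Jacobi coefficients of index divisible by $p$, which do not follow Tate's cycle. The filtration formula \cite[Proposition 7.7]{MS} assumes that the filtration is attained at an index prime to $p$. This is verified there for $F$, but \eqref{intro} needs it for $\DD^{p+n-k}F$. Theorem \ref{FJ} supplies that step.

The same coefficients lead to our second main result, Theorem \ref{density}. In the setting of \cite{MS}, if $F$ has integral coefficients and is not a Maass lift, then the second case of \eqref{intro} occurs only for a set of primes of density zero. For Maass lifts the corresponding question is that of non-ordinary primes of elliptic forms of large weight, which is open. Finally, we correct the list of exceptional primes for Ramanujan-type congruences in \cite[Theorem 8.4]{MS}.

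Sections 2 and 3 treat Hermitian Jacobi forms modulo $p$ and their congruences. Section 4 relates the filtration of a Hermitian modular form to its Fourier--Jacobi expansion. The main theorems are proved in Section 5, and Section 6 contains examples.

\section{Hermitian Jacobi forms modulo $p$}

Let $K$ be an imaginary quadratic field with ring of integers $\OO$, and let $p\ge5$ be unramified in $K$. Fix a valuation ring $R\subset\overline\QQ$ above $p$, with residue field $\FF$. All levels $N\ge3$ are prime to $p$, and we enlarge them when convenient. Let $\Her_n$ be the set of positive semidefinite Hermitian matrices of size $n$ over $\OO_{(p)}=\OO\otimes\ZZ_{(p)}$, and put $T[U]=U^*TU$. The \emph{$p$-rank} of $T$ is the rank of its reduction over $\FF$. Since $p$ is unramified, $T[U]$ is diagonal for some $U\in GL_n(\OO_{(p)})$. We write $e(z)=e^{2\pi iz}$ and $q=e(\tau)$.

\subsection{Elliptic modular forms}
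Let $Y$ be the affine connected modular curve of level $\Gamma(N)$. Let $\MM_k$ be the space of Katz modular forms over $\FF$ of weight $k$ and any level, identified with their $q$-expansions. The Hasse invariant $\Ha\in\MM_{p-1}$ has expansion $1$ and simple zeros at the supersingular points. The filtration $w(f)$ is the least $k$ with $f\in\MM_k$. All filtrations of $0$ are $-\infty$.

We recall the following from \cite{Ka} and \cite[Sections 4, 5]{Gr}. Nonzero forms with distinct weights modulo $p-1$ are linearly independent. If $f\ne0$, then $w(f)\ge0$, with equality only for constants, and $\theta=q\,d/dq$ satisfies
\begin{equation}\label{katz}
w(\theta f)\le w(f)+p+1,\quad\text{with equality if and only if }p\nmid w(f).
\end{equation}
We also have
\begin{equation}\label{bol}
\theta^j\MM_k\subset\MM_{k+2j}\quad\text{if }k+j\equiv1\pmod p.
\end{equation}
Indeed, lift $f$ to a weakly holomorphic form over $R$. By \cite[Section 5.2]{Za},
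\[
\sum_{i=0}^j\binom ji(k+j-1)\cdots(k+j-i)\,(-E_2/12)^i\,\theta^{j-i}f
\]
has weight $k+2j$, and the terms with $i\ge1$ are divisible by $p$.

\subsection{Jacobi forms and their theta components}
Let $M\in\Her_l$. Let $z_1$ be a row and $z_2$ a column of $l$ variables, and put $\zeta^r=e(z_1r+r^*z_2)$. For $\phi=\sum c(t,r)q^t\zeta^r$ and $\lambda,\mu\in\OO_{(p)}^l$ put
\[
\phi\mid_M[\lambda,\mu]=\sum c(t,r)\,e(\Tr\mu^*r)\,q^{t+\Tr\lambda^*r+M[\lambda]}\zeta^{r+M\lambda}.
\]
A Hermitian Jacobi form of weight $k$, index $M$ and level $N$ is a holomorphic function which is invariant under $[\lambda,\mu]$ for $\lambda,\mu\in N\OO^l$ and satisfies
\[
\phi\Big(\frac{a\tau+b}{c\tau+d},\frac{z_1}{c\tau+d},\frac{z_2}{c\tau+d}\Big)=(c\tau+d)^k\,e\Big(\frac{c\,z_1Mz_2}{c\tau+d}\Big)\phi
\]
on $\Gamma(N)$. Its expansion at each cusp is required to be supported on $T=\left(\begin{smallmatrix}t&r^*\\ r&M\end{smallmatrix}\right)\ge0$.

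Let $\mathcal E\to Y$ be the universal elliptic curve and $C=\mathcal E\otimes_\ZZ N\OO^l$. The quadratic form $M$ defines a symmetric rigidified line bundle $\LL_M$ on $C$ over $R$, and Jacobi forms are sections of $\omega^k\otimes\LL_M$. Let $\JJ^!_{k,M}$ be the space of sections over $\FF$, of any level, identified with their Fourier expansions. Let $\JJ_{k,M}$ be the subspace which satisfies the condition at the cusps. If $M>0$, then $\LL_M$ is relatively ample over the affine curve $Y$, so each element of $\JJ^!_{k,M}$ lifts to a weakly holomorphic form over $R$.

The filtration $\Omega(\phi)$ is the least $k$ with $\phi\in\JJ_{k,M}$. For $\phi\in\JJ_{k,M}$ we have $\Omega(\phi)<k$ exactly when $\phi$ vanishes on the supersingular fibres. Setting $z_1=z_2=0$ in $\phi\mid_M[\lambda,\mu]$ gives a form $\phi_{\lambda,\mu}\in\MM_k$, the value of $\phi$ along a torsion section. Torsion points of order prime to $p$ are dense in each fibre, so
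\begin{equation}\label{torsion}
\Omega(\phi)=\max_{\lambda,\mu}w(\phi_{\lambda,\mu}).
\end{equation}

\begin{lem}\label{component}
Let $\phi\in\JJ_{k,M}$ with $M=\diag(M_1,M_0)$, where $M_0$ has size $s$ and $p\nmid\det M_0$. Write $r=(r_1,r_0)$ accordingly. Fix $r_0$ and a function $\chi(r_1)$ with values in $\FF$ and period prime to $p$. Then
\[
h=\sum_{t,r_1}\chi(r_1)\,c(t,(r_1,r_0))\,q^{t-M_0^{-1}[r_0]}\in\MM_{k-s}.
\]
\end{lem}
\begin{proof}
Take $\lambda=(0,\lambda_0)$. A linear combination of the $\phi_{\lambda,\mu}$ replaces $e(\Tr\mu^*r)$ by $\chi(r_1)$ times the characteristic function of $r_0+NM_0\OO^s$. By invariance under $[N\OO^l,0]$, this combination equals
\[
h\cdot\sum_{x\in\lambda_0+M_0^{-1}r_0+N\OO^s}q^{M_0[x]}.
\]
Here $\lambda_0$ is arbitrary and $N$ may be enlarged. Diagonalize $M_0[x]$ over $\ZZ_{(p)}$ as $\sum_{i=1}^{2s}d_ix_i^2$. It follows that $h\prod_i\vartheta_{\nu_i}(2d_i\tau)\in\MM_k$ for every choice of $\vartheta_{\nu_i}$ among Jacobi's theta constants $\vartheta_2,\vartheta_3,\vartheta_4$. These products have weight $s$. They have no common zero modulo $p$, cusps included, because $2E_4=\vartheta_2^8+\vartheta_3^8+\vartheta_4^8$ and $256\Delta=(\vartheta_2\vartheta_3\vartheta_4)^8$ have none. Thus $h$ has weight $k-s$ and no pole.
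\end{proof}

For $s=l$ and $r_0=r$ we obtain the theta components $h_r$ of $\phi$.

\subsection{Heat operator}
The heat operator $L_M$ multiplies $c(t,r)$ by $\det T$.

\begin{prop}\label{heat}
Let $\phi\in\JJ_{k,M}$. Then $L_M\phi\in\JJ_{k+p+1,M}$. If $p\mid\det M$, then $L_M\phi\in\JJ_{k+2,M}$. If $p\nmid\det M$, then
\[
\Omega(L_M^j\phi)=l+\max_r w(\theta^jh_r)\qquad(j\ge0).
\]
\end{prop}
\begin{proof}
If $\det M=0$, then $L_M\phi=0$. Let $M>0$. In the theta decomposition $\phi=\sum h_r\Theta_r$, the operator $L_M$ acts on $h_r$ as $(\det M)\theta$. So, in characteristic zero,
\[
L_M\phi-\tfrac1{12}(k-l)(\det M)E_2\phi
\]
has weight $k+2$. Lifting $\phi$ and using $E_2\equiv E_{p+1}$ gives the first two assertions.

It is enough to prove the last one for $j=0$. Lemma \ref{component}, applied in weight $\Omega(\phi)$, gives one inequality. The other follows from \eqref{torsion}, since $(\Theta_r)_{\lambda,\mu}\in\MM_l$.
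\end{proof}

\section{Congruences in Hermitian Jacobi forms}

\subsection{Index prime to $p$}
When $k-l=ap+b$ with $a\ge0$ and $2\le b\le p-1$, we put
\begin{equation}\label{kj}
j_0=p+1-b,\qquad k_j=k+2j_0+(j-j_0)(p+1)\quad(j_0\le j\le p-1).
\end{equation}
Thus $k_j-l\equiv j+1\pmod p$ and $k_{p-1}=k+b(p-1)$. The next result is Tate's argument. For level one compare \cite{RR} and \cite[Theorem 4.3]{MS}.

\begin{prop}\label{tate}
Let $\phi\in\JJ_{k,M}$ with $p\nmid\det M$.
\begin{itemize}
\item[(i)] Either $\Omega(L_M^j\phi)=k_j$ for all $j_0\le j\le p-1$, or $\Omega(L_M^j\phi)<k_j$ for all these $j$.
\item[(ii)] Let $a=0$, $b\le p-2$ and $\phi\ne0$. Then $\Omega(L_M^j\phi)=k+j(p+1)$ for $0\le j<j_0$, and $\Omega(L_M^j\phi)\ge k_j-(p-1)$ for $j_0\le j\le p-2$.
\end{itemize}
\end{prop}
\begin{proof}
Pass to theta components by Proposition \ref{heat}. Then \eqref{bol} gives $\Omega(L_M^{j_0}\phi)\le k_{j_0}$. Since $p\nmid k_j-l$ for $j\le p-2$, part (i) follows from \eqref{katz}.

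In (ii), a nonzero component $h$ has $w(h)=b$, and \eqref{katz} gives the first formula. For the second we may assume $b\ge3$. The form $\theta^{j_0}h$ is nonzero and fixed by $\theta^{p-1}$, so by \eqref{katz} its filtration is neither $0$ nor $1$. It is therefore $2p+2-b$ or $p+3-b$. In both cases the filtration rises by $p+1$ at each step up to $j=p-2$.
\end{proof}

\subsection{Index divisible by $p$}
This subsection is used only for Theorem \ref{density}. Let $l=1$ and let $m$ be a positive integer prime to $p$. Let $\partial_1$ and $\partial_2$ multiply $\zeta^r$ by $r$ and by $\bar r$. They are invariant vector fields on $C$ and raise the weight of a function by one.

The bundle $\LL_{pm}=\LL_m^p$ has a connection for which $p$-th powers are horizontal. Hence $\partial_i$ maps $\JJ^!_{k,pm}$ to $\JJ^!_{k+1,pm}$, and $L_{pm}=-\partial_1\partial_2$. For $\psi$ of index $pm$ put
\[
\mathcal T\psi=\sum_{\lambda\in N\OO/pN\OO}\psi(p\tau,z_1,z_2)\mid_m[\lambda,0].
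\]

\begin{lem}\label{trace}
If $\psi\in\JJ^!_{k,pm}$ and $c\ge0$, then $\mathcal T(\partial_i^c\psi)\in\JJ^!_{p(k-2)+2+c,\,m}$ for $i=1,2$.
\end{lem}
\begin{proof}
Let $V:C^{(p)}\to C$ be the Verschiebung over $Y_\FF$. On the Tate curve, $C^{(p)}$ has parameter $q^p$ and $V$ is the identity in $\zeta$. Moreover $V^*\LL_m$ is the bundle of index $pm$ on $C^{(p)}$. Thus $\psi(p\tau,z_1,z_2)$ is a section of $\omega^{pk}\otimes V^*\LL_m$, and $\mathcal T\psi$ is its trace along $V$. The Jacobian of $V$ is $\Ha^2$, and traces of regular relative $2$-forms are regular. So the trace of a regular function is divisible by $\Ha^2$, which lowers its weight by $2(p-1)$.

Let $\xi$ generate $\LL_m$ on an affine open set $U\subset C$, and put $u_i=\partial_i\xi/\xi$. By the connection on $V^*\LL_m$, this is a function of weight $p$ on $V^{-1}U$. Dividing by $\Ha$, we regard it as a rational function of weight one. For $j\ge1$, the function $\partial_i^ju_i$ is regular of weight $j+1$ on $U$, because the logarithms of the automorphy factors have degree at most one in $z_i$.

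Now $\partial_i^p=\partial_{i'}$ on expansions, where $i'=i$ if $p$ splits and $i'=3-i$ if $p$ is inert. The identity $\partial_i^p\xi/\xi=u_i^p+\partial_i^{p-1}u_i$ becomes
\[
u_i^p=\Ha\,u_{i'}-\partial_i^{p-1}u_i\qquad(i=1,2).
\]
Hence $u_1$ and $u_2$ are integral over $U$. They are therefore regular of weight one on $V^{-1}U$.

Write $\psi(p\tau,z_1,z_2)=\xi f$, with $f$ regular of weight $pk$. Then
\[
\partial_i^c(\xi f)=\xi(\partial_i+u_i)^cf=\xi\sum_{j=0}^c\partial_i^j(Q_jf),
\]
where $Q_j$ is a polynomial of weight $c-j$ in $u_i,\partial_iu_i,\dots$. The trace commutes with $\partial_i$ on expansions, and the trace of $Q_jf$ is regular of weight $pk+c-j-2(p-1)$ on $U$. Applying $\partial_i^j$ on $U$ proves the lemma.
\end{proof}

In general $\mathcal T$ multiplies the weight by about $p$. The drop in \eqref{intro} prevents this.

\begin{thm}\label{descent}
Let $2\le k\le p+1$ and $\phi\in\JJ_{k,pm}$. If $\Omega(L_{pm}^{p+2-k}\phi)<2p+4-k$, then $\mathcal T\phi\in\JJ^!_{k,m}$.
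\end{thm}
\begin{proof}
On a supersingular fibre $C_y$, the space $J=H^0(C_y,\LL_m^p)$ is a module over $\FF[\partial_1,\partial_2]/(\partial_1^p,\partial_2^p)$. Its socle consists of the $p$-th powers of sections of $\LL_m$, and so has dimension $p^{-2}\dim J$. The algebra is self-injective with one-dimensional socle. Hence $J$ embeds in a free module of dimension $\dim J$, and is itself free. The kernel of $(\partial_1\partial_2)^{p+2-k}$ on $J$ is thus $\partial_1^{k-2}J+\partial_2^{k-2}J$.

By hypothesis $\phi|_{C_y}$ lies in this kernel for every supersingular $y$. Sections on these finitely many fibres extend over $Y$, so
\[
\phi=\partial_1^{k-2}\psi_1+\partial_2^{k-2}\psi_2+\Ha\psi_3,\qquad\psi_1,\psi_2\in\JJ^!_{2,pm},\quad\psi_3\in\JJ^!_{k-p+1,pm}.
\]
By Lemma \ref{trace}, the images of the three terms have weights $k$, $k$ and $p(k-p-1)+2$. The last is at most $k$ and congruent to $k$ modulo $p-1$.
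\end{proof}

\section{Hermitian modular forms modulo $p$}

Consider the quotient of the Hermitian upper half-space $\mathcal H_n$ by the principal congruence subgroup of level $N$. It has a smooth model over $R$, a component of a moduli space of abelian varieties with $\OO$-action of signature $(n,n)$. Let $X$ be its special fibre, which is irreducible of dimension $n^2$. Let $\mathcal V$ be one of the two eigenbundles of $\OO$ in $H^1_{dR}$, let $\mathcal W\subset\mathcal V$ be the Hodge subbundle, and put $\omega=\det\mathcal W$.

Let $\MM_k^n$ be the space of sections of $\omega^k$ on a smooth toroidal compactification of $X$, for any level. Thus $\MM^1_k=\MM_k$. We use the following standard facts; see \cite[Sections 6.4, 7.1, 7.2]{L1} and \cite{L2,L3,dSG}.
\begin{itemize}
\item[(H1)] A form is determined by its expansion $\sum_{T\in\Her_n}A_F(T)q^T$. Classical forms of weight $k$ with coefficients in $R$ reduce into $\MM_k^n$. For $n\ge2$, sections over $X$ extend to the boundary.
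\item[(H2)] The Hasse invariant $\Ha\in\MM^n_{p-1}$ has expansion $1$. It vanishes where $\mathcal W$ meets the horizontal subbundle $\mathcal C\subset\mathcal V$ of rank $n$ killed by Verschiebung.
\item[(H3)] The space $\MM_k^n$ is stable under $Z\mapsto UZU^*+B$, for $U\in GL_n(\OO_{(p)})$ and $B$ Hermitian over $\OO_{(p)}$. Restriction to $\mathcal H_1\times\mathcal H_{n-1}$ maps it to $\MM_k\otimes\MM_k^{n-1}$.
\item[(H4)] For $n\ge2$, the expansion of $F$ along the part of the boundary lying over the standard one-dimensional cusp $Y$ is its Fourier--Jacobi series $\sum_{M\in\Her_{n-1}}\phi_Mq^M$, with $\phi_M\in\JJ_{k,M}$.
\end{itemize}
The filtration $\mho(F)$ is the least $k$ with $F\in\MM^n_k$.

Put $\DD F=\sum\det(T)A_F(T)q^T$. This is a form of some weight congruent to $k+2$ modulo $p-1$; compare \cite{dSG,EM}. Indeed, on the ordinary locus the unit root splitting gives a connection whose $n$-th iterate sends $F$ to $\sum A_F(T)T^{\otimes n}q^T$. The polynomial $\det$ maps this symmetric tensor to $\omega^{k+2}$, and a power of $\Ha$ clears the poles. The Fourier--Jacobi coefficients of $\DD F$ are the $L_M\phi_M$.

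\begin{prop}\label{max}
If $n\ge2$ and $F\in\MM_k^n$, then $\mho(F)=\max_M\Omega(\phi_M)$.
\end{prop}
\begin{proof}
We first show that the zero locus $H\subset X$ of $\Ha$ is irreducible. Near a point $x$, trivialize $\mathcal V$ so that $\mathcal C$ is constant and the connection matrix vanishes at $x$. Then $\mathcal W$ defines a map to the Grassmannian, which is \'etale at $x$ by the Kodaira--Spencer isomorphism. The divisor $H$ is the preimage of the Schubert divisor, so it is normal.

The bundle $\omega$ is ample on the minimal compactification. By Grothendieck's connectedness theorem \cite[Expos\'e XIII]{SGA}, the zero locus of $\Ha$ there stays connected when a closed set of dimension less than $n^2-2$ is removed. The boundary has dimension $(n-1)^2<n^2-2$. So $H$ is connected and normal, hence irreducible.

By (H4), $\mho(F)\ge\max\Omega(\phi_M)$. Conversely, suppose that $\Omega(\phi_M)<k$ for every $M$. The Fourier--Jacobi series of $\Ha$ is the Hasse invariant of $Y$. Hence a boundary point above a supersingular point of $Y$ lies in the closure of $H$, and $F/\Ha$ is regular at that point. As $H$ is irreducible, $F/\Ha$ has no pole on $X$. Thus $\mho(F)<k$.
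\end{proof}

Let $\mathcal S$ be the additive monoid generated by $p-1$ and $p$. It consists of the integers in the intervals $[a(p-1),ap]$, $a\ge0$. The next lemma adapts the method of B\"ocherer and Kikuta \cite{BK} for singular forms modulo $p$; see also \cite{BKT}.

\begin{lem}\label{rank}
Let $n\ge1$ and $0\ne F\in\MM_k^n$. Let $s$ be the largest $p$-rank of a matrix $T$ with $A_F(T)\ne0$. If $s<n$, then $k-s\in\mathcal S$. If moreover one such $T$ of $p$-rank $s$ has rank greater than $s$ over $K$, then $k-s-p\in\mathcal S$.
\end{lem}
\begin{proof}
By (H3) we may take $T=\diag(t_0,M_1,M_0)$, with $M_0$ of size $s$ and $p\nmid\det M_0$. In the second case we may take $t_0\ne0$. Apply Lemma \ref{component} to the coefficient of index $\diag(M_1,M_0)$ with $r_0=0$. Let $\chi$ be the characteristic function of a lattice so sparse that only $r_1=0$ contributes to $q^{t_0}$. We obtain $h\in\MM_{k-s}$ with nonzero coefficient at $q^{t_0}$. (For $n=1$, take $h=F$.)

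A matrix contributing to $q^t$ has the principal submatrix $\diag(t,M_0)$. By maximality of $s$, only multiples $t$ of $p$ occur. So $\theta h=0$, and \eqref{katz} gives $w(h)=up$ with $u\ge0$, and with $u\ge1$ if $t_0\ne0$. Finally, $k-s-w(h)$ is a non-negative multiple of $p-1$.
\end{proof}

\begin{defn}
A weight $k$ is called $n$-regular if $ap+n\le k\le(a+1)(p-1)$ for some integer $a\ge0$.
\end{defn}

\begin{cor}\label{kernel}
If $k$ is $n$-regular, $F\in\MM_k^n$ and $\DD F=0$, then $F$ is constant.
\end{cor}
\begin{proof}
None of $k-1,\dots,k-n+1$ and $k-p$ lies in $\mathcal S$. Apply Lemma \ref{rank}.
\end{proof}

We can now locate the coefficients which carry the filtration.

\begin{thm}\label{FJ}
Let $n\ge2$ and $\mho(F)=k$. Let $s$ be the largest $p$-rank of an index $M$ with $\Omega(\phi_M)=k$. Then either $s=n-1$ or $k-s\in\mathcal S$. If $s<n-1$ and $F$ is supported on positive definite matrices, then $k-s-p\in\mathcal S$.
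\end{thm}
\begin{proof}
Such indices exist by Proposition \ref{max}. Choose one, $M'$, of $p$-rank $s$. By \eqref{torsion} there are $\lambda,\mu$ with $w((\phi_{M'})_{\lambda,\mu})=k$. Choose a linear form $\rho$ on $\MM_k$ which vanishes on $\MM_{k-p+1}$ but not on $(\phi_{M'})_{\lambda,\mu}$. By (H3),
\[
\sum_M(\phi_M)_{\lambda,\mu}(\tau)\,e(\operatorname{tr}MZ')=F\begin{pmatrix}\tau&\tau\lambda^*+\mu^*\\ \tau\lambda+\mu&Z'+\tau\lambda\lambda^*\end{pmatrix}\in\MM_k\otimes\MM_k^{n-1}.
\]
Hence $g=\sum_M\rho((\phi_M)_{\lambda,\mu})q^M$ lies in $\MM_k^{n-1}$. Its support contains $M'$ and contains only indices with $\Omega(\phi_M)=k$. Apply Lemma \ref{rank} to $g$.
\end{proof}

\begin{cor}\label{rise}
Let $n\ge2$ and $\mho(F)=k$. Then $\mho(\DD F)\le k+p+1$. Equality holds if $k$ is $n$-regular and not divisible by $p-1$.
\end{cor}
\begin{proof}
The inequality follows from Propositions \ref{heat} and \ref{max}. In the stated weights $k-s\notin\mathcal S$ for $0\le s\le n-2$. So $\Omega(\phi_M)=k$ for some $M$ with $p\nmid\det M$. Since $p\nmid k-n+1$, Proposition \ref{heat} and \eqref{katz} give equality.
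\end{proof}

\section{Congruences in Hermitian modular forms}

\subsection{$U(p)$ congruences}
From now on $n\ge2$. We put
\[
F\mid U(p)=\sum_{p\mid\det T}A_F(T)q^T=F-\DD^{p-1}F.
\]
This can be a nonzero constant only if $p-1$ divides $k$, and then that constant lies in $\MM_k^n$ and may be subtracted from $F$. So the natural form of the $U(p)$ congruence is that $F\mid U(p)$ is constant.

\begin{thm}\label{main}
Let $F\in\MM_k^n$, where $k-n+1=ap+b$ with $a\ge0$ and $2\le b\le p-1$. Define $j_0$ and $k_j$ by \eqref{kj}. Then exactly one of the following holds.
\begin{itemize}
\item[(I)] $\mho(F\mid U(p))=k+b(p-1)$, and $\mho(\DD^jF)=k_j$ for $j_0\le j\le p-1$.
\item[(II)] $\mho(F\mid U(p))<k+b(p-1)$, and $\mho(\DD^jF)<k_j$ for $j_0<j\le p-1$. If $b=2$ or $b\ge a+5$, this inequality also holds for $j=j_0$.
\end{itemize}
If $k$ is $n$-regular, then \textup{(II)} holds if and only if $F\mid U(p)$ is constant.
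\end{thm}
\begin{proof}
If $p\mid\det M$, then $\Omega(L_M^j\phi_M)\le k+2j$ by Proposition \ref{heat}. This bound equals $k_j$ for $j=j_0$ and is smaller for $j>j_0$. With Propositions \ref{tate}(i) and \ref{max}, we get $\mho(\DD^jF)\le k_j$ for $j_0\le j\le p-1$. Put $G=F\mid U(p)$. Since $k<k_{p-1}=k+b(p-1)$, we have $\mho(G)\le k_{p-1}$, with equality exactly when $\mho(\DD^{p-1}F)=k_{p-1}$.

Suppose that equality holds. By Corollary \ref{rise}, a strict inequality $\mho(\DD^jF)<k_j$ would persist up to $j=p-1$. So (I) holds.

Suppose that $\mho(\DD^{p-1}F)<k_{p-1}$. Then every $\phi_M$ with $p\nmid\det M$ is in the second case of Proposition \ref{tate}(i). This proves (II) for $j>j_0$. If $b=2$, then $j_0=p-1$ and nothing remains to be proved.

Let $b\ge a+5$, and assume that $\DD^{j_0}F$ has filtration $k_{j_0}=(a+2)p+n+1-b$. Apply Theorem \ref{FJ} to this form. We have just seen that $s<n-1$. Every $T$ in its support is invertible modulo $p$, so every index that occurs has $p$-rank at least $n-2$. Hence $s=n-2$ and
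\[
k_{j_0}-s-p=(a+1)p+3-b\in\mathcal S.
\]
But this number lies strictly between $ap$ and $(a+1)(p-1)$. The contradiction completes the proof of (II).

Finally let $k$ be $n$-regular, which means that $a+b\le p-n$. If $G$ is constant, we are in case (II). Conversely, in case (II) the form $G$ has weight
\[
k+(b-1)(p-1)=(a+b-1)p+n,
\]
which is again $n$-regular. Since $\DD G=0$, Corollary \ref{kernel} shows that $G$ is constant.
\end{proof}

The next result includes the weights with $b=1$ and shows that the range is exact.

\begin{prop}\label{sharp}
Let $k>0$ and $F\in\MM_k^n$. If $k$ is $n$-regular, then $F\mid U(p)$ is constant if and only if $\mho(\DD^{p-1}F)\le k$. If $k$ is not $n$-regular and $F\mid U(p)$ is constant, there is $F'\in\MM_k^n$ such that $\DD F'=\DD F$ and $F'\mid U(p)$ is not constant.
\end{prop}
\begin{proof}
The first assertion follows from Corollary \ref{kernel}. If $k$ is not $n$-regular, then $k=a(p-1)+u+s$ with $0\le u\le a$, $0\le s<n$ and $u+s>0$. The series $\vartheta=\sum_{x\in\OO^n}q^{xx^*}$ is a nonconstant element of $\MM_1^n$. Thus $G=\vartheta^{s+up}$ is nonconstant and lies in $\MM_k^n$. It is supported on matrices of $p$-rank at most $s$. Take $F'=F+G$.
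\end{proof}

\begin{cor}\label{small}
Let $n<k<p$, let $F\in\MM_k^n$ be nonconstant, and put $j_0=p+n-k$. Then $\mho(\DD^jF)=k+j(p+1)$ for $0\le j<j_0$. For $j_0\le j\le p-2$,
\[
\mho(\DD^jF)=(j-j_0)(p+1)+\begin{cases}2p+2n-k&\text{if $F\mid U(p)$ is not constant},\\ p+2n+1-k&\text{if $F\mid U(p)$ is constant}.\end{cases}
\]
In the second line we exclude $j=j_0$ when $k\in\{n+2,n+3\}$.
\end{cor}
\begin{proof}
By Corollary \ref{kernel}, $A_F(T)\ne0$ for some $T$ with $p\nmid\det T$. By (H3) we may take $T$ diagonal, so $\phi_M\ne0$ for some $M$ with $p\nmid\det M$. Proposition \ref{tate}(ii) gives lower bounds. Corollary \ref{rise} and Theorem \ref{main} give the rest.
\end{proof}

\begin{rmk}\rm
In \cite{MS} the filtration is defined by symmetric forms of level one in characteristic zero. The two notions agree there. Indeed, if $F/\Ha$ is regular, a power of it lifts to characteristic zero in some level, by ampleness. The product of the translates of this lift shows that $\Ha^e$ divides $F^e$, for some $e\ge1$, in the reduction of the graded ring of symmetric forms. That ring is a polynomial ring \cite{KN}, so $\Ha$ divides $F$ in it.

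In that setting $k$ is even. Weight $4$ contains only the Eisenstein series $H_4$, which is constant modulo $5$ and has nonconstant $H_4\mid U(p)$ for $p>5$. So Corollary \ref{small} contains \cite[Theorem 8.2]{MS}, with the constant term disregarded when $k=p-1$.
\end{rmk}

\subsection{The primes of $U(p)$ congruences}
In this subsection $K=\QQ(i)$ and $n=2$. As in \cite{MS}, forms are symmetric of level one, even weight $k$ and character $\det^{k/2}$. Their coefficients are indexed by the matrices $T$ with $T[x]\in\ZZ$ for all $x\in\OO^2$, and are invariant under $GL_2(\OO)$.

The coefficients of $\phi_1$ depend only on $D=4\det T$; call them $\alpha(D)$. If $\phi_1$ is cuspidal, its Maass lift \cite{Kr,DK} is the cusp form with coefficients
\begin{equation}\label{maass}
\sum_{d\mid\varepsilon(T)}d^{k-1}\alpha(D/d^2),
\end{equation}
where $\varepsilon(T)$ is the content of $T$.

\begin{thm}\label{density}
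Let $F$ have integral Fourier coefficients and lie outside the Maass space. Then the set $\mathcal P$ of primes $p$ with $F\mid U(p)\equiv0\pmod p$ has density zero.
\end{thm}
\begin{proof}
If $F$ has a nonzero singular coefficient, then $\mathcal P$ is finite. So let $F$ be a cusp form; then $k\ge8$ by \cite{KN}. Put
\[
B_p(T)=\sum_\Lambda A_F\big(p^{-1}T|_\Lambda\big),
\]
where $\Lambda$ runs over the sublattices with $\OO^2/\Lambda\cong\OO/p\OO$ on which $T$ is divisible by $p$. Each term has determinant $\det T$, and $B_p$ is invariant under $GL_2(\OO)$. If $p\nmid\det T$, there are $p+1$ terms.

\emph{Step 1. If $p\in\mathcal P$, $p>k$ and $p\nmid m$, then the $m$-th Fourier--Jacobi coefficient of $\sum B_p(T)q^T$ is, modulo $p$, a Jacobi form of weight $k$ and level one.}

Coefficients with $p\mid\det T$ vanish modulo $p$ in all the series below, so let $p\nmid\det T$. By the definition of $\mathcal T$, the lattices with a basis $e_1-\lambda e_2$, $pe_2$ contribute $\mathcal T\phi_{pm}$. Theorem \ref{main} gives $\Omega(L_{pm}^{p+2-k}\phi_{pm})<2p+4-k$. Hence $\mathcal T\phi_{pm}$ has weight $k$ by Theorem \ref{descent}. It has level one, because the trace along $V$ does not depend on a level structure, and its expansion is supported on $T>0$.

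If $p$ is inert, there are no other lattices. If $p=\pi\bar\pi$, there are two more. Locally at $p$ they are $\langle\pi v,\bar\pi e_2\rangle$ and $\langle\bar\pi v,\pi e_2\rangle$, where $v$ generates $e_2^\perp$. Each contributes $\phi_m$ with its theta components permuted by $r\mapsto(\pi/\bar\pi)^{\pm1}r$. This map is an isometry of the discriminant form $\frac12\OO/m\OO$, so these contributions are also Jacobi forms of weight $k$ and level one.

\emph{Step 2. A space of bounded dimension.}

For $x\ge1$, let $\mathcal F_x$ be the space of tuples $(\psi_m)_{0\le m\le x}$ of Jacobi forms of weight $k$, index $m$ and level one with rational coefficients, such that $\psi_0=0$ and
\[
c(\psi_m;t,r)=c(\psi_t;m,\bar r)\qquad(t,m\le x).
\]
We bound its dimension as Aoki does in \cite{Ao}. The first nonzero $\psi_m$ is divisible by $q^m$. Each class modulo $m\OO$ contains an $r$ with $|r|^2\le m^2/2$, so all theta components of $\psi_m$ are divisible by $q^{m/2}$. Their span is stable under $SL_2(\ZZ)$, so the valence formula gives $m\le(k-1)/6$. Hence $\dim\mathcal F_x\le d$, with $d$ independent of $x$.

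Fix $x$. The spaces of Jacobi forms involved have integral bases \cite[Corollary 3.6]{MS}. For all but finitely many $p$, their formation commutes with reduction modulo $p$, and so does the solution of the linear equations above. By Step 1, for all large $p\in\mathcal P$ the tuple defined by $B_p$ lies in the reduction of the lattice of integral elements of $\mathcal F_x$.

\emph{Step 3. Forms of weight two.}

For a prime $\ell\equiv3\pmod4$, let $\mathcal X_\ell$ be the set of classes of $T>0$ with $4\det T=\ell$. At every prime $p'\ne\ell$, including $2$, such a lattice is $\OO\otimes\ZZ_{p'}^2$ with $i/2$ times the standard alternating form. At $\ell$ it is the unique maximal lattice in the anisotropic plane. So $\mathcal X_\ell$ is a single genus.

The group of similitudes modulo its centre is $\mathcal B^\times/\QQ^\times$, where $\mathcal B$ is the quaternion algebra ramified at $\ell$ and $\infty$. The stabilizer of the lattice contains the units of a maximal order at every prime. Since $K$ has class number one, the functions on $\mathcal X_\ell$ therefore embed in the Brandt module of $\mathcal B$. For $p\nmid2\ell$, the passage from $A_F$ to $B_p$ is the Hecke operator $T_p$. By Eichler's theorem (see \cite{Gr2}), the functions modulo constants have a basis of eigenvectors. Their eigenvalues $a_p(f)$ are those of newforms $f$ of weight $2$ and level $\ell$, and $|a_p(f)|\le2\sqrt p$.

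Let $F'\ne0$ be the difference between $F$ and the Maass lift of $\phi_1$. By a theorem of Narahara \cite[Theorem 1.1]{Na}, a nonzero Hermitian cusp form of level one has, for infinitely many primes $\ell$, a nonzero coefficient of discriminant $\ell$. Here the discriminant is $4\det T$, and if it is odd then it is $3$ modulo $4$. The function $A_{F'}$ vanishes at $\left(\begin{smallmatrix}(\ell+1)/4&1/2\\ 1/2&1\end{smallmatrix}\right)$, and \eqref{maass} is constant on $\mathcal X_\ell$. Hence $A_F$ is nonconstant on $\mathcal X_\ell$ for infinitely many $\ell$. Choose $d+1$ such primes $\ell_0,\dots,\ell_d$.

\emph{Step 4. Conclusion.}

Let $W$ be the direct sum of the spaces of rational functions on the $\mathcal X_{\ell_i}$ modulo constants, and let $v\in W$ be given by $A_F$. Fix representatives of all the classes, and let $x$ bound their diagonal entries. Evaluation maps $\mathcal F_x$ onto a subspace $W_0\subset W$ of dimension at most $d$.

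Let $\rho$ be one of finitely many integral linear forms defining $W_0$. For large $p\in\mathcal P$, the integer $\rho(T_pv)$ is divisible by $p$ by Step 2, and is $O(\sqrt p)$ by Step 3. So it is zero, and $T_pv\in W_0$.

For each $i$, choose an eigenfunctional on the $i$-th summand with value $1$ at $v$, and let $f_i$ be its newform. These $d+1$ functionals are linearly dependent on $W_0$. Thus there are algebraic numbers $\gamma_i$, not all zero, with
\begin{equation}\label{relation}
\sum_{i=0}^d\gamma_i\,a_p(f_i)=0\quad\text{for all large }p\in\mathcal P.
\end{equation}

The $f_i$ have distinct prime levels and trivial character. So none has complex multiplication, and no two are twists of each other. By \cite{Ri} and Goursat's lemma, the Zariski closure of the image of the sum of their $2$-adic Galois representations contains $SL_2^{d+1}$. The function $\sum\gamma_i\operatorname{tr}g_i$ vanishes identically on no coset of this subgroup, hence on no connected component. By the algebraic form of Chebotarev's theorem \cite[Theorem 3]{Ra}, the primes satisfying \eqref{relation} have density zero.
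\end{proof}

We do not know whether $\mathcal P$ is always finite.

\subsection{Ramanujan-type congruences}
Return to arbitrary $K$ and $n\ge2$. A form $F$ has a Ramanujan-type congruence at $\beta\in\FF_p^\times$ if $A_F(T)=0$ whenever $\det T\equiv\beta\pmod p$.

\begin{thm}\label{ramanujan}
Let $n<k<p$. If a nonconstant $F\in\MM_k^n$ has a Ramanujan-type congruence, then $p=2k-2n+1$ or $p=2k-2n-1$.
\end{thm}
\begin{proof}
Choose $\phi=\phi_M\ne0$ as in the proof of Corollary \ref{small}; the change of basis only multiplies $\beta$ by a unit. Then $\sum_{i=1}^{p-1}\beta^{-i}L_M^i\phi=0$. Separating weights modulo $p-1$, as in \cite{DR}, gives $L_M^j\phi=\pm L_M\phi$ for $j=(p+1)/2$. By Proposition \ref{tate}, $j\ge j_0$ and $k+p+1\in\{k_j,\,k_j-(p-1)\}$. Reducing modulo $p$ gives $k-n+1\in\{j,j+1\}$.
\end{proof}

\section{Examples}

\subsection{$U(p)$ congruences}
For $\nu\ge1$, the theta series
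\[
\vartheta^{(\nu)}=\sum_{U\in M_n(\OO),\ U\equiv1\ (3)}\det(U)^\nu\,q^{U^*U}
\]
has weight $n+\nu$ and level prime to $p$. Its coefficient at the identity matrix is $1$. If $p$ is inert and $p\mid\det(U^*U)$, then $p\mid\det U$. So nonzero forms with a $U(p)$ congruence exist in every degree $n$ and every weight $k>n$.

\subsection{Ramanujan-type congruences}
Replace $\det(U)^\nu$ above by $\det(U)^\nu+\det(\overline U)^\nu$. Take $\nu=(p-1)/2$ if $p$ splits and $\nu=(p+1)/2$ if $p$ is inert. The coefficients then vanish modulo $p$ whenever $\det T$ is a non-residue. So both cases of Theorem \ref{ramanujan} occur in every degree.

For $n=2$, the case $p=2k-5$ is missing from \cite[Theorems 4.7 and 8.4]{MS}. The last inequality in the proof of their Corollary 4.6 allows $B=A+(p+5)/2$. We show that this case occurs in level one over $\QQ(i)$.

Let $\phi_{-2,1}$ be the usual weak Jacobi form. Put $z_1=x+iy$, $z_2=x-iy$, and
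\[
\psi_8=\Delta\,\phi_{-2,1}(\tau,x)\,\phi_{-2,1}(\tau,y),\qquad\psi_{10}=7E_2\psi_8-12L_1\psi_8,\qquad\psi=E_6\psi_8-4E_4\psi_{10}.
\]
These are cusp forms of index one and weights $8$, $10$ and $14$. Their coefficients depend only on $D=4\det T$, which is never $1$ modulo $4$. For $D\equiv2,3\pmod4$ they begin as follows.
\[
\begin{array}{|c|rrrrrrrr|}\hline
D&2&3&6&7&10&11&14&15\\ \hline
\psi_8&1&-2&-8&20&10&-62&80&-20\\
\psi_{10}&1&4&-80&56&610&-740&-1120&2440\\
\psi\bmod23&20&5&21&0&0&0&0&0\\ \hline
\end{array}
\]
Let $\alpha(D)$ be the coefficients of $\psi$ and $h_r$ its theta components. The form $g=\sum_rh_r(4\tau)$ lies in $M_{13}(\Gamma_0(4),\chi_{-4})$. Its coefficients are $\alpha(D)$ for even $D$ and $2\alpha(D)$ for odd $D$. By the proof of \eqref{bol}, $\theta^{11}g-g$ is congruent modulo $23$ to a form of weight $35$ on the same group, for which the Sturm bound is $17$.

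The non-residues modulo $23$ up to $17$ are $5,7,10,11,14,15,17$. So the table proves that $\theta^{11}g\equiv g$. That is, $\alpha(D)\equiv0$ unless $D$ is a nonzero square modulo $23$.

By \eqref{maass}, the Maass lift $F$ of $\psi$ has Ramanujan-type congruences at all non-residues modulo $23$, as well as a $U(23)$ congruence. It has weight $14<23$, and $23\ne2\cdot14-3$. Its coefficient at $t=m=1$, $r=(1+i)/2$ is $-3$. Thus $\psi$ and $F$ are counterexamples to the non-existence statements in \cite[Theorems 4.7 and 8.4]{MS}.

\begin{thebibliography}{99}
\bibitem{Ao} H. Aoki, \emph{Estimating Siegel modular forms of genus 2 using Jacobi forms}, J. Math. Kyoto Univ. 40 (2000).
\bibitem{BK} S. B\"ocherer and T. Kikuta, \emph{On mod $p$ singular modular forms}, Forum Math. 28 (2016).
\bibitem{BKT} S. B\"ocherer, T. Kikuta and S. Takemori, \emph{Weights of the mod $p$ kernel of the theta operators}, Canad. J. Math. 70 (2018).
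\bibitem{CCR} D. Choi, Y. Choie and O. K. Richter, \emph{Congruences for Siegel modular forms}, Ann. Inst. Fourier 61 (2011).
\bibitem{DK} T. Dern and A. Krieg, \emph{Graded rings of Hermitian modular forms of degree 2}, Manuscripta Math. 110 (2003).
\bibitem{dSG} E. de Shalit and E. Z. Goren, \emph{Theta operators on unitary Shimura varieties}, Algebra Number Theory 13 (2019).
\bibitem{DR} M. Dewar and O. K. Richter, \emph{Ramanujan congruences for Siegel modular forms}, Int. J. Number Theory 6 (2010).
\bibitem{EM} E. Eischen and E. Mantovan, \emph{Entire theta operators at unramified primes}, arXiv:2002.09450.
\bibitem{Gr} B. H. Gross, \emph{A tameness criterion for Galois representations associated to modular forms (mod $p$)}, Duke Math. J. 61 (1990).
\bibitem{Gr2} B. H. Gross, \emph{Heights and the special values of $L$-series}, CMS Conf. Proc. 7 (1987).
\bibitem{SGA} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.
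\bibitem{Jo} N. Jochnowitz, \emph{A study of the local components of the Hecke algebra mod $l$}, Trans. Amer. Math. Soc. 270 (1982).
\bibitem{Ka} N. M. Katz, \emph{A result on modular forms in characteristic $p$}, Lecture Notes in Math. 601, Springer, 1977.
\bibitem{KN} T. Kikuta and S. Nagaoka, \emph{On Hermitian modular forms mod $p$}, J. Math. Soc. Japan 63 (2011).
\bibitem{Kr} A. Krieg, \emph{The Maa\ss\ spaces on the Hermitian half-space of degree 2}, Math. Ann. 289 (1991).
\bibitem{L1} K.-W. Lan, \emph{Arithmetic compactifications of PEL-type Shimura varieties}, Princeton Univ. Press, 2013.
\bibitem{L2} K.-W. Lan, \emph{Comparison between analytic and algebraic constructions of toroidal compactifications of PEL-type Shimura varieties}, J. Reine Angew. Math. 664 (2012).
\bibitem{L3} K.-W. Lan, \emph{Higher Koecher's principle}, Math. Res. Lett. 23 (2016).
\bibitem{MS} J. Meher and S. K. Singh, \emph{Congruences in Hermitian Jacobi and Hermitian modular forms}, Forum Math. 32 (2020). Statements and numbering are quoted from arXiv:1908.05980.
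\bibitem{Na} T. Narahara, \emph{Prime-discriminant Fourier coefficients of Siegel and Hermitian cusp forms on congruence subgroups}, arXiv:2612.50375.
\bibitem{Ra} C. S. Rajan, \emph{On strong multiplicity one for $l$-adic representations}, Internat. Math. Res. Notices (1998), no. 3.
\bibitem{RR} M. Raum and O. K. Richter, \emph{The structure of Siegel modular forms modulo $p$ and $U(p)$ congruences}, Math. Res. Lett. 22 (2015).
\bibitem{Ri} K. A. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Lecture Notes in Math. 601, Springer, 1977.
\bibitem{Za} D. Zagier, \emph{Elliptic modular forms and their applications}, in: The 1-2-3 of modular forms, Springer, 2008.
\end{thebibliography}

\end{document}
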